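\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ent}{\mathbf{H}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[The threshold for equations on PS sequences]{The asymptotic threshold for linear Diophantine equations on Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11D04, 11D75, 11J83, 11K55}
\keywords{Piatetski-Shapiro sequence, Diophantine equation, Euler's conjecture, Hausdorff dimension, entropy}

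\begin{abstract}
For non-integral $\alpha>1$, let $\PS(\alpha)$ be the set of the integers $\lfloor m^\alpha\rfloor$ $(m=1,2,\ldots)$. Saito proved that $y=x_1+\cdots+x_n$ $(n\geq2)$ has only finitely many solutions on $\PS(\alpha)$ for almost every $\alpha>n+1$. We show that this bound is asymptotically sharp: there are infinitely many solutions for almost every $\alpha<n-O(n^{2/3}\log n)$. The same is true of every equation $y=a_1x_1+\cdots+a_nx_n$ whose coefficients are non-zero rational numbers, not all negative. We also obtain Saito's conjectured formula for the Hausdorff dimension of the exceptional exponents up to a factor $1+o(1)$ as $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}
Given a non-integral real number $\alpha>1$, the \textit{Piatetski-Shapiro sequence} with exponent $\alpha$ consists of the integer parts $\lfloor m^\alpha\rfloor$, where $m$ runs over the set $\mathbb{N}$ of positive integers. We write $\PS(\alpha)$ for the set of its terms. This article is concerned with the exponents for which
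\begin{equation}\label{Equation-main}
y=a_1x_1+\cdots+a_nx_n
\end{equation}
has infinitely many solutions $(y,x_1,\ldots,x_n)\in\PS(\alpha)^{n+1}$. We begin with the model case
\begin{equation}\label{Equation-Euler}
y=x_1+\cdots+x_n\qquad(n\geq2).
\end{equation}
For integral $\alpha$, Euler conjectured that \eqref{Equation-Euler} has no solutions in positive $\alpha$-th powers if $\alpha>n$. This is false for $\alpha=4$ and $5$, and a density heuristic suggests a threshold at $n+1$ instead. Indeed, there are $N^{n+1}$ ways to choose the variables among the first $N$ terms, and the difference of the two sides has size $N^\alpha$.

Glasscock \cite{Glasscock17,Glasscock20} confirmed this heuristic for almost every $\alpha$ in the case of equations in two variables, where the threshold is $2$. In \cite[Question~6]{Glasscock17}, he asked whether there is such a threshold for \eqref{Equation-Euler} with $n=2$. A null set of exponents has to be excluded, since Matsusaka and Saito \cite{MatsusakaSaito} found uncountably many exponents with infinitely many solutions in every subinterval of $(2,\infty)$. Saito \cite[Theorem~2.1]{Saito} then proved one half of the heuristic for all $n$. He showed that \eqref{Equation-Euler} has only finitely many solutions on $\PS(\alpha)$ for almost every $\alpha>n+1$, and he conjectured that this is sharp when $n=2$. The other half is the following problem.

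\begin{question}\label{Question}
Does \eqref{Equation-Euler} have infinitely many solutions on $\PS(\alpha)$ for almost every $\alpha\in(1,n+1)$?
\end{question}

For $n=2$, the range $1<\alpha<2$ is covered by Frantzikinakis and Wierdl \cite[Proposition~5.1]{FW}. For large $n$, the available results come from Waring's problem. Deshouillers \cite{Deshouillers} showed that, for large non-integral $\alpha$, every large integer is a sum of $O(\alpha\log\alpha)$ elements of $\PS(\alpha)$. This reaches exponents of order $n/\log n$. The asymptotic formula is known with $(1+o(1))\alpha^2$ summands by the work of Bhargava \cite{Bhargava}. For integral exponents $k$, Chow and Dietmann \cite{CD} recently showed that $O(k)$ summands suffice, and Davidson \cite{Davidson} obtained $6.873k$. Their arguments use congruences modulo $k$-th powers.

There is also a general obstacle. If the minor arcs in the circle method are estimated in absolute value, then even square-root cancellation only reaches $\alpha<(n+1)/2$. Sun, Wang and Zhao \cite{SWZ} went beyond this barrier for diagonal inequalities by averaging over all the coefficients. In Question~\ref{Question}, however, there is only one parameter to average over. Our main result answers the question asymptotically. Throughout the article, we put
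\[
B(n)=n-Cn^{2/3}\log n,
\]
where $C$ is an absolute constant which will be fixed in Section~\ref{Section-Construction}.

\begin{theorem}\label{Theorem-main1}
Let $n\geq2$. For almost every $\alpha$ with $1<\alpha<B(n)$, the equation \eqref{Equation-Euler} has infinitely many solutions on $\PS(\alpha)$.
\end{theorem}

Together with Saito's theorem, this locates the transition from infiniteness to finiteness at $\alpha=(1+o(1))n$. In other words, Euler's prediction is asymptotically correct for generic exponents: for almost every $\alpha>1$, the least $n$ for which \eqref{Equation-Euler} has infinitely many solutions on $\PS(\alpha)$ is
\[
\alpha+O(\alpha^{2/3}\log 2\alpha).
\]

Above the threshold, Saito bounded the Hausdorff dimension of the exceptional exponents in $[s,t]$ by $(n+1)/s$. In \cite[Section~2]{Saito}, he conjectured that this is the true value under suitable conditions on the coefficients. We supply an asymptotically matching lower bound in the whole range of $s$.

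\begin{theorem}\label{Theorem-main2}
Let $n$ be so large that $B(n)\geq1$. For all $n+1<s<t$, we have
\[
\frac{B(n)}{s}\leq\Haus\{\alpha\in[s,t]\colon\text{\eqref{Equation-Euler} has infinitely many solutions on }\PS(\alpha)\}\leq\frac{n+1}{s}.
\]
\end{theorem}

We do not prove that an exact threshold exists. Moreover, the constant $C$ is large, so the theorems say nothing for small $n$. In particular, we do not settle the case $n=2$ of Question~\ref{Question}.

\begin{notation}
Let $\mathcal{L}$ be the Lebesgue measure on $\mathbb{R}$, to which ``almost every'' refers. We write $x_+=\max(x,0)$ and $e(x)=\exp(2\pi ix)$. The integer part of a vector is taken coordinatewise. The symbols $O$, $o$, $\ll$, $\gg$ and $\asymp$ have their usual meanings.
\end{notation}

\section{General Results}

Let $n\geq2$, and let $a_1,\ldots,a_n$ be non-zero real numbers. If \eqref{Equation-main} has a solution in positive numbers, then some coefficient is positive. Thus we always assume that $a_1>0$. Let $\mathcal{B}$ be the set of all non-integral $\alpha>1$ for which \eqref{Equation-main} has infinitely many solutions in $\PS(\alpha)^{n+1}$ with pairwise distinct entries.

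\begin{theorem}\label{Theorem-gen1}
If $a_1,\ldots,a_n$ are rational, then almost every $\alpha$ with $1<\alpha<B(n)$ belongs to $\mathcal{B}$.
\end{theorem}

\begin{theorem}\label{Theorem-gen2}
If $a_1,\ldots,a_n$ are rational and $B(n)\geq1$, then for all $1<s<t$, we have
\[
\Haus(\mathcal{B}\cap[s,t])\geq\min(1,\ B(n)/s).
\]
\end{theorem}

By taking $a_1=\cdots=a_n=1$, we obtain Theorem~\ref{Theorem-main1} and the lower bound in Theorem~\ref{Theorem-main2}. The upper bound there is \cite[Theorem~2.1]{Saito}. That theorem applies whenever all $a_i\geq1$, or all $a_i>0$ and $a_1+\cdots+a_n<1$. Hence Theorems~\ref{Theorem-gen1} and \ref{Theorem-gen2} are asymptotically sharp for all such coefficients.

Both theorems follow from a result on Diophantine approximation. As in \cite{Saito}, for $r\in\mathbb{N}$ and $q=(q_1,\ldots,q_n)\in\mathbb{N}^n$ we put
\[
E(\alpha;q/r)=a_1(q_1/r)^\alpha+\cdots+a_n(q_n/r)^\alpha.
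\]
Let $K\geq2+2/a_1$. We say that $(r,q)$ is \textit{$K$-spaced} if $q_i\neq r$ and $q_i\leq Kr$ for all $i$, and $\max(q_i/q_j,q_j/q_i)\geq K$ for all $i\neq j$. For a compact interval $I$, we define
\[
\mathcal{R}(r)=\mathcal{R}_{I,K}(r)=\{\alpha\in I\colon E(\alpha;q/r)=1\text{ for some $K$-spaced }(r,q)\}.
\]
This set is finite, since each $E(\,\cdot\,;q/r)-1$ is a non-zero analytic function.

\begin{theorem}\label{Theorem-gen3}
There is an absolute constant $c_0>0$ with the following property. Let $1\leq\beta\leq B(n)$, let $I\subset[\beta,\infty)$ be a compact interval, and let $K\geq2+2/a_1$. Then for almost every $\alpha\in I$, there are infinitely many $r\in\mathbb{N}$ such that
\[
\dist(\alpha,\mathcal{R}(r))\leq r^{-\beta-c_0}.
\]
\end{theorem}

Let us describe the proof. We choose $q$ at random and study the distribution of the root of $E(\alpha;q/r)=1$. Almost all of the $q_i$ are nearly as large as $r$. A diminishing ranges argument shows that their entropy can be recovered from the leading digits of the root and of many derivatives of $E$ at the root. The main step, in Section~\ref{Section-Perturbation}, moves this entropy into the deep digits of the root itself. It uses about $n^{2/3}\log n$ much smaller variables, each of which takes only boundedly many values. A single step cannot be made without loss. However, the scales which occur in successive steps form a martingale, and the total loss is only of the size of its fluctuation. In Section~\ref{Section-Distribution}, another small group of variables turns nearly full entropy into positive measure. The integer parts are treated in Section~\ref{Section-Final}.

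Several ingredients come from projection theory. The decomposition of entropy into scales follows Hochman and Shmerkin \cite{HS}. Lemma~\ref{Lemma-step} is an inequality of the type which B\'enard and He \cite{BH} call subcritical multislicing. Lemma~\ref{Lemma-Fourier} is a form of Falconer's argument \cite{Falconer} on exceptional directions. The restricted projection theorems of Gan, Guo and Wang \cite{GGW} and Zahl \cite{Zahl} are closely related, but they concern generic values of a parameter. We need a conclusion for a prescribed set of boundedly many values, because only very sparse sets can be produced with $o(n)$ variables.

\section{Entropy}
For a random variable $A$ with finitely many values, let $\Ent(A)=-\sum_a\mathbb{P}(A=a)\log\mathbb{P}(A=a)$. An event $\{A=a\}$ of positive probability is called a \textit{fibre} of $A$. The conditional entropy $\Ent(A'\mid A)$ is the average of the entropies of $A'$ on the fibres of $A$. We use the following standard facts:
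\begin{enumerate}\renewcommand{\theenumi}{E\arabic{enumi}}\renewcommand{\labelenumi}{(\theenumi)}
\item\label{E1} $\Ent(A,A')=\Ent(A)+\Ent(A'\mid A)$, and conditioning does not increase entropy;
\item\label{E2} if $A'$ takes at most $m$ values on each fibre of $A$, then $\Ent(A'\mid A)\leq\log m$. Consequently, $\Ent(A')\leq\Ent(A)+\log m$, and $\Ent(A''\mid A')\geq\Ent(A''\mid A)-\log m$ for every $A''$.
\end{enumerate}

We also need the Brascamp--Lieb inequality. Let $\pi_1,\ldots,\pi_R\colon\mathbb{R}^d\to\mathbb{R}^k$ be linear surjections, and let $\gamma=d/(kR)\leq1$. Suppose that
\begin{equation}\label{Condition-BL}
\dim W\leq\gamma\sum_{\nu=1}^R\dim\pi_\nu W\quad\text{for every subspace }W\subseteq\mathbb{R}^d.
\end{equation}
By Bennett, Carbery, Christ and Tao \cite{BCCT}, there exists $C_{\mathrm{BL}}<\infty$ such that
\begin{equation}\label{Inequality-BL}
\int_{\mathbb{R}^d}\prod_{\nu=1}^Rg_\nu(\pi_\nu x)^\gamma\,dx\leq C_{\mathrm{BL}}
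\end{equation}
for all probability densities $g_1,\ldots,g_R$ on $\mathbb{R}^k$. By Bennett, Bez, Flock and Lee \cite[Theorem~1.1]{BBFL}, one constant works for all tuples of maps in some neighbourhood of $(\pi_\nu)$.

For a polynomial $P$, let $\pi^k_\xi P=(P(\xi),P'(\xi),\ldots,P^{(k-1)}(\xi))$. The passage from \eqref{Inequality-BL} to entropy in the next lemma is that of Carlen and Cordero-Erausquin \cite{CC}.

\begin{lemma}\label{Lemma-BL}
Let $1\leq k\leq d$ and $R\geq d^3$ be integers. Let $\Xi\subset\mathbb{R}^R$ be a compact set of vectors with pairwise distinct entries. Let $P$ be a random real polynomial of degree less than $d$ which takes finitely many values. Then for all $(\xi_1,\ldots,\xi_R)\in\Xi$ and $\epsilon>0$, we have
\[
\frac1R\sum_{\nu=1}^R\Ent(\lfloor\epsilon^{-1}\pi^k_{\xi_\nu}P\rfloor)\geq\frac kd\,\Ent(\lfloor\epsilon^{-1}\pi_0^dP\rfloor)-O_{d,\Xi}(1).
\]
\end{lemma}

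\begin{proof}
Identify the polynomials of degree less than $d$ with $\mathbb{R}^d$ by $\pi_0^d$, and put $\pi_\nu=\pi^k_{\xi_\nu}$. Let us check \eqref{Condition-BL} for a subspace $W$ of dimension $m$. It is trivial if $k=d$ or $m\in\{0,d\}$. Otherwise, the Wronskian of a basis of $W$ is a non-zero polynomial of degree less than $d^2$. If it does not vanish at $\xi_\nu$, then $\dim\pi_\nu W=\min(k,m)$. Hence
\[
\frac1R\sum_\nu\dim\pi_\nu W\geq\Bigl(1-\frac1d\Bigr)\min(k,m)\geq\frac{km}{d}.
\]
By compactness, \eqref{Inequality-BL} therefore holds with $C_{\mathrm{BL}}=O_{d,\Xi}(1)$.

Let $\tilde P$ be uniformly distributed in the cube of the $\epsilon$-grid which contains $P$. Let $g$ and $g_\nu$ be the densities of $\tilde P$ and $\pi_\nu\tilde P$. We have
\[
-\int g\log g=\Ent(\lfloor\epsilon^{-1}\pi^d_0P\rfloor)+d\log\epsilon.
\]
Since $\pi_\nu\tilde P=\pi_\nu P+O(\epsilon)$, Jensen's inequality and \eqref{E2} give
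\[
-\int g_\nu\log g_\nu\leq\Ent(\lfloor\epsilon^{-1}\pi_\nu P\rfloor)+k\log\epsilon+O(1).
\]
By Jensen's inequality again,
\[
\gamma\sum_\nu\int g_\nu\log g_\nu-\int g\log g=\mathbb{E}\log\frac{\prod_\nu g_\nu(\pi_\nu\tilde P)^\gamma}{g(\tilde P)}\leq\log C_{\mathrm{BL}}.
\]
We combine these three relations. The terms with $\log\epsilon$ cancel because $\gamma kR=d$, and the lemma follows.
\end{proof}

\section{Small Perturbations of a Random Function}\label{Section-Perturbation}
Let $M_0$ be a sufficiently large absolute constant, and let $M\geq M_0$ be a power of $2$. We set
\[
\eta=1/M,\qquad D=2M,\qquad R=D^3,\qquad J=M\log_2M.
\]
Let $\Lambda\geq1$ be fixed, and let $X$ be large. In this section, the implicit constants and the rate of decay of $o(1)$ as $X\to\infty$ depend only on $M$ and $\Lambda$, unless we say that they are absolute.

For a smooth function $G\colon[-2,2]\to\mathbb{R}$, let $\|G\|=\max_{0\leq i\leq D}\sup|G^{(i)}|$. If $\|G-\id\|\leq1/2$, then $G$ has a unique zero $\phi(G)$, which lies in $[-1/2,1/2]$. In this case we put
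\[
\sigma(G)=-1/G'(\phi(G)).
\]
We call smooth functions $\zeta_1,\ldots,\zeta_S$ a \textit{$(u,S)$-family} if
\[
\|\zeta_\nu\|\leq\Lambda X^{-u}\quad\text{and}\quad|\zeta_\nu(z)-\zeta_{\nu'}(z)|\geq\frac{X^{-u}}{\Lambda S}\qquad(\nu\neq\nu',\ z\in[-2,2]).
\]

Let $f$ be a random smooth function which takes finitely many values, all satisfying $\|f-\id\|\leq1/4$. Its inverse $\psi=f^{-1}$ is defined on $[-1,1]$, where $\psi^{(i)}=O(1)$ for $0\leq i\leq D$. For a non-random function $Z$ with $\|Z\|\leq1/4$, we put
\[
y(Z)=f(\phi(f+Z))=-Z(\phi(f+Z)),
\]
so that $\psi(y(Z))=\phi(f+Z)$. For $u\geq\eta$ and $0\leq v\leq2$, we define
\[
H_Z(u,v)=\frac{1}{\log X}\,\Ent\Bigl(\bigl(\lfloor X^{(v-iu)_+}\psi^{(i)}(y(Z))\rfloor\bigr)_{0\leq i<D}\Bigr),\qquad V(u,v)=\sum_{i\geq0}(v-iu)_+.
\]
The terms with $i\geq D$ vanish, and $0\leq H_Z(u,v)\leq V(u,v)+o(1)$. For small $u$, the quantity $H_Z(u,v)$ involves many derivatives, while for $u=1$ it involves only the zero and the slope there. The next lemma allows us to increase $u$.

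\begin{lemma}\label{Lemma-step}
Let $0<w\leq\eta\leq u$, where $w\geq\eta^2$, and let $0<v\leq2$. Suppose that $u,v\in w\mathbb{Z}$. We put
\[
v_m=v-mw,\qquad d_m=\lfloor v_m/u\rfloor+1,\qquad\gamma_m=\min(1,m/d_m).
\]
If $\|Z\|\leq J\Lambda X^{-\eta}$ and $\zeta_1,\ldots,\zeta_R$ is a $(u,R)$-family, then
\[
\frac1R\sum_{\nu=1}^RH_{Z+\zeta_\nu}(u+w,v)\geq\sum_{m=1}^{v/w}\gamma_m\bigl(H_Z(u,v_{m-1})-H_Z(u,v_m)\bigr)-o(1).
\]
\end{lemma}

\begin{proof}
Let $\rho=X^{-u}$, $\epsilon=X^{-w}$ and $\zeta_0=0$. For $0\leq\nu\leq R$, we write $Z_\nu=Z+\zeta_\nu$, $\phi_\nu=\phi(f+Z_\nu)$ and $y_\nu=y(Z_\nu)$. For $0\leq m\leq v/w$, we define
\[
A_m=\bigl(\lfloor X^{(v_m-iu)_+}\psi^{(i)}(y_0)\rfloor\bigr)_{0\leq i<D},\qquad
A_{\nu,m}=\bigl(\lfloor X^{(v-iu-\max(i,m)w)_+}\psi^{(i)}(y_\nu)\rfloor\bigr)_{0\leq i<D}.
\]
Then $\Ent(A_m)=H_Z(u,v_m)\log X$ and $\Ent(A_{\nu,0})=H_{Z_\nu}(u+w,v)\log X$. Thus it suffices to show that
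\begin{equation}\label{Inequality-window}
\frac1R\sum_{\nu=1}^R\bigl(\Ent(A_{\nu,m-1})-\Ent(A_{\nu,m})\bigr)\geq\gamma_m\bigl(\Ent(A_{m-1})-\Ent(A_m)\bigr)-O(1)
\end{equation}
for $1\leq m\leq v/w$, and to sum over $m$.

Fix such an $m$, and put $d=d_m\leq D$ and $\delta=X^{-v_m}$. We have $v_m-iu\geq0$ for $i<d$. Since $du-v_m$ is a positive multiple of $w$, we also have $du\geq v_m+w$. Fix a fibre of $A_m$ and one value $f^*$ of $f$ on it. We mark the objects attached to $f^*$ by an asterisk, and we put $\xi_\nu=(y_\nu^*-y_0^*)/\rho$. Since $\phi^*_\nu-\phi^*_0=O(\rho)$ and $\|Z_\nu\|\ll X^{-\eta}$, we have
\[
\xi_\nu=-\zeta_\nu(\phi_0^*)/\rho+O(X^{-\eta}).
\]
Hence $\xi_1,\ldots,\xi_R$ lie in $[-2\Lambda,2\Lambda]$ and are $1/(2\Lambda R)$-separated. Further, $X^{-\eta}\leq\epsilon$ implies that
\begin{equation}\label{Inequality-centre}
|y_\nu-y_\nu^*|=|Z_\nu(\phi_\nu)-Z_\nu(\phi_\nu^*)|\ll\epsilon|\phi_\nu-\phi_\nu^*|.
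\end{equation}

For $f$ on our fibre and $|\xi|\leq2\Lambda$, we define
\[
g(\xi)=\delta^{-1}(\psi-\psi^*)(y_0^*+\rho\xi).
\]
Let $P$ be the Taylor polynomial of $g$ at $0$ of degree at most $d-1$. On the fibre, we have $|\psi^{(i)}(y_0)-\psi^{*(i)}(y_0^*)|\leq\delta\rho^{-i}$ for $i<d$. The case $i=0$ and \eqref{Inequality-centre} give $y_0-y_0^*=O(\epsilon\delta)$. Therefore the coefficients of $P$ are $O(1)$. Since $g^{(d)}\ll\rho^d/\delta\leq\epsilon$, we have $g^{(i)}=P^{(i)}+O(\epsilon)$ for $i<d$. Now \eqref{Inequality-centre} yields
\[
\phi_\nu-\phi_\nu^*=\psi(y_\nu)-\psi^*(y_\nu^*)=\delta g(\xi_\nu)+O(\epsilon|\phi_\nu-\phi_\nu^*|).
\]
It follows that $\phi_\nu-\phi_\nu^*=O(\delta)$ and $y_\nu-y_\nu^*=O(\epsilon\delta)$. Consequently,
\begin{equation}\label{Equation-linear}
X^{v_m-iu}\bigl(\psi^{(i)}(y_\nu)-\psi^{*(i)}(y_\nu^*)\bigr)=P^{(i)}(\xi_\nu)+O(\epsilon)\qquad(0\leq i<d,\ 0\leq\nu\leq R).
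\end{equation}

Let $k=\min(m,d)$. In $A_{m-1}$ and $A_{\nu,m}$, the coordinates with $i\geq d$ have exponent $0$, so they take $O(1)$ values. In $A_{\nu,m-1}$, the coordinates with $i<k$ have exponent $v_m+w-iu$. Hence \eqref{Equation-linear} shows the following on our fibre:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}\renewcommand{\labelenumi}{(\theenumi)}
\item\label{i} $A_{\nu,m}$ takes $O(1)$ values;
\item\label{ii} $A_{\nu,m-1}$ determines $\lfloor\epsilon^{-1}\pi^k_{\xi_\nu}P\rfloor$ up to $O(1)$ possibilities;
\item\label{iii} $\lfloor\epsilon^{-1}\pi_0^dP\rfloor$ determines $A_{m-1}$ up to $O(1)$ possibilities.
\end{enumerate}
We apply Lemma~\ref{Lemma-BL} on the fibre, use \eqref{ii} and \eqref{iii}, and average over the fibres. Since $k/d=\gamma_m$, we obtain
\[
\frac1R\sum_{\nu=1}^R\Ent(A_{\nu,m-1}\mid A_m)\geq\gamma_m\Ent(A_{m-1}\mid A_m)-O(1)\geq\gamma_m\bigl(\Ent(A_{m-1})-\Ent(A_m)\bigr)-O(1).
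\]
On the other hand, $A_{\nu,m-1}$ determines $A_{\nu,m}$ up to $O(1)$ possibilities. Thus \eqref{E1}, \eqref{E2} and \eqref{i} give
\[
\Ent(A_{\nu,m-1})-\Ent(A_{\nu,m})\geq\Ent(A_{\nu,m-1}\mid A_{\nu,m})-O(1)\geq\Ent(A_{\nu,m-1}\mid A_m)-O(1).
\]
This proves \eqref{Inequality-window}.
\end{proof}

We iterate Lemma~\ref{Lemma-step} along the set
\[
U=\{2^j\eta(1+i\eta)\colon0\leq j<\log_2M,\ 0\leq i<M\}\subset[\eta,1),
\]
where $i$ and $j$ are integers. It has $J$ elements. For $u=2^j\eta(1+i\eta)\in U$, let $w(u)=2^j\eta^2$, and let $w(1)=\eta$. Then $u\in w(u)\mathbb{Z}$ and $\eta^2\leq w(u)\leq\eta u\leq\eta$. The successor of $u\in U$ in $U\cup\{1\}$ is $u+w(u)$, and $w(u+w(u))$ is a multiple of $w(u)$.

Let $d_*$ be the least positive integer such that
\begin{equation}\label{Definition-V}
V_*\coloneqq\eta\,d_*(d_*+1)/2\geq(1+8\eta)M^{20/\sqrt M},
\end{equation}
and let $v_*=d_*\eta$. Then $V(\eta,v_*)=V_*$, and
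\begin{equation}\label{Equation-sizes}
v_*=O(M^{-1/2}),\qquad V_*=1+O(M^{-1/2}\log M)
\end{equation}
with absolute implicit constants. In particular, $v_*\leq1/2$ and $V_*\leq2$.

\begin{lemma}\label{Lemma-iteration}
Suppose that $H_0(\eta,v_*)\geq V_*-o(1)$. For each $u\in U$, let $\zeta^{[u]}$ be chosen uniformly from a $(u,R)$-family, where these choices and $f$ are independent. Let $G=f+\sum_{u\in U}\zeta^{[u]}$. Then for all large $X$, we have
\[
\Ent\bigl(\lfloor X^{1+4\eta}\phi(G)\rfloor,\ \lfloor X^{4\eta}\sigma(G)\rfloor\bigr)\geq(1+8\eta-M^{-5})\log X.
\]
\end{lemma}

\begin{proof}
For $u\in U\cup\{1\}$, let $\Delta(u,v)$ be the average of $V(u,v)-H_Z(u,v)$ over the values of $Z=\sum_{u'\in U,\,u'<u}\zeta^{[u']}$. Let $p=\sqrt M$. We claim that if exactly $j$ elements of $U$ are less than $u$, then
\begin{equation}\label{Inequality-claim}
\Delta(u,v)\leq(1+9\eta)^j\,V_*\left(\frac{V(u,v)}{V_*}\right)^p+o(1)\qquad\text{for all }v\in[0,2]\cap w(u)\mathbb{Z}.
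\end{equation}
Let $u=\eta$. If $v\leq v_*$, then \eqref{E2} gives $\Delta(\eta,v)\leq\Delta(\eta,v_*)+o(1)\leq o(1)$. If $v>v_*$, then $V(\eta,v)>V_*$, and the trivial bound $\Delta\leq V$ suffices.

Suppose that \eqref{Inequality-claim} holds for some $u\in U$. Let $w=w(u)$ and $v\in(0,2]\cap w\mathbb{Z}$; the case $v=0$ is trivial. We use the notation of Lemma~\ref{Lemma-step}. Since $V(u,v_{m-1})-V(u,v_m)=d_mw$, we have
\begin{align*}
\sum_{m=1}^{v/w}\gamma_m\bigl(V(u,v_{m-1})-V(u,v_m)\bigr)&=w\cdot\#\{(i,m)\colon0\leq i<m\leq(v-iu)/w\}\\
&=\sum_{i\geq0}(v-iu-iw)_+=V(u+w,v).
\end{align*}
The sequence $(\gamma_m)$ is non-decreasing, with $\gamma_0=0$ and $\gamma_{v/w}=1$. Let $v'$ be the random variable which equals $v_{m-1}$ with probability $\gamma_m-\gamma_{m-1}$. By partial summation, the last identity and Lemma~\ref{Lemma-step} become
\begin{equation}\label{Equation-martingale}
V(u+w,v)=\mathbb{E}V(u,v'),\qquad\Delta(u+w,v)\leq\mathbb{E}\Delta(u,v')+o(1).
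\end{equation}

Since $\gamma_m=1$ for $m\geq d_1$, we have $0\leq v-v'\leq(d_1-1)w$. As $(d_1-1)u<v\leq d_1u$, the function $V(u,\cdot)$ is $d_1$-Lipschitz on $[0,v]$, and $V(u,v)\geq ud_1(d_1-1)/2$. Hence
\[
0\leq V(u,v)-V(u,v')\leq d_1(d_1-1)w\leq2\eta V(u,v).
\]
Therefore $V(u,v')=(1+\theta)V(u+w,v)$, where $\mathbb{E}\theta=0$ and $|\theta|\leq3\eta$. Since $|p\theta|\leq1$, we obtain
\[
\mathbb{E}(1+\theta)^p\leq\mathbb{E}(1+p\theta+p^2\theta^2)\leq1+9\eta.
\]
By \eqref{Equation-martingale}, the claim follows for $u+w$, and so for all $u$.

We now take $u=1$ and $v=1+4\eta$, so that $V(u,v)=1+8\eta$. Since $(1+9\eta)^J\leq M^{13}$, the inequalities \eqref{Inequality-claim} and \eqref{Definition-V} give
\[
\Delta(1,1+4\eta)\leq2M^{-7}+o(1).
\]
Fix $Z=G-f$. Then
\[
\psi(y(Z))=\phi(G),\qquad1/\psi'(y(Z))=-1/\sigma(G)-Z'(\phi(G)).
\]
Thus the pair in the lemma determines the vector in the definition of $H_Z(1,1+4\eta)$ up to $O(1)$ possibilities. Its entropy conditional on $Z$ is therefore at least $(1+8\eta-2M^{-7}-o(1))\log X$. The lemma follows from \eqref{E1}.
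\end{proof}

\section{Construction of Tuples}\label{Section-Construction}
Let $\beta$, $I$ and $K$ be as in Theorem~\ref{Theorem-gen3}. Let $M$ be the least power of $2$ with $M\geq M_0\beta^{2/3}$. We keep the notation of Section~\ref{Section-Perturbation}. Fix $\alpha_0\in I$ and a large integer $r$, and put
\[
X=r^\beta,\qquad L=\log r.
\]
Until the end of Section~\ref{Section-Distribution}, the estimates may depend on $a_1,\ldots,a_n$, $\beta$, $I$ and $K$, but they are uniform in $\alpha_0$. We choose $q_1,\ldots,q_n$ independently, each uniformly from a finite set.

\subsection*{The first two variables}
Take a small $\tau_2\in(0,1)$, and define $\tau_1$ by $a_1\tau_1+a_2\tau_2=1$. As $\tau_2\to0$, we have
\[
a_1\tau_1\log\tau_1+a_2\tau_2\log\tau_2=-\log a_1+a_2\tau_2\log\tau_2+O(\tau_2).
\]
Hence we can fix $\tau_2$ so that this quantity is non-zero, $\tau_1\neq1$, $0<\tau_1\leq2/a_1$, and $\tau_1/\tau_2\geq(2K)^{\max I}$. Let $\kappa=\alpha_0^{-1}(a_1\tau_1\log\tau_1+a_2\tau_2\log\tau_2)$. Let $c>0$ be a small constant. We take $q_2=\lfloor\tau_2^{1/\alpha_0}r\rfloor$, and we let $q_1$ run over the integers with
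\[
0\leq q_1-\tau_1^{1/\alpha_0}r\leq cr/L.
\]

\subsection*{The other variables}
Let $b=\lceil\beta\eta/(1-v_*)\rceil$ and $h=\eta/b$, so that $X^h\leq r^{1-v_*}$. Let $J'$ be the least integer with $(1+\eta)^{-J'}\leq1/(4\beta)$. Since $\beta\leq M^{3/2}$, we have $J'=O(M\log M)$ with an absolute constant. We divide the indices $3\leq i\leq n$ into four groups, and give each index a depth $u_i\in[0,1)$ and a size $S_i$:
\begin{itemize}
\item (Group~1) for each integer $0\leq\ell<bd_*$, there are $d_*-\lfloor\ell/b\rfloor$ indices with $u_i=\ell h$ and $S_i=\lfloor X^h/L^D\rfloor$;
\item (Group~2) for each $u\in U$, there is one index with $u_i=u$ and $S_i=R$;
\item (Group~3) for each $1\leq j\leq J'$, there is one index with $u_i=(1+\eta)^{-j}$ and $S_i=\lfloor r^{\eta/8}\rfloor$;
\item (Group~4) all remaining indices have $u_i=0$ and $S_i=1$.
\end{itemize}
The number of indices in Group~1 is
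\begin{equation}\label{Equation-n1}
n_1=\frac{bd_*(d_*+1)}{2}=\frac{V_*}{h}\leq\frac{\beta V_*}{1-v_*}+MV_*.
\end{equation}
By \eqref{Equation-sizes} and the choice of $M$, there is an absolute constant $C_1$ such that
\[
2+n_1+J+J'\leq\beta+O(\beta M^{-1/2}\log M+M\log M)\leq\beta+C_1\beta^{2/3}\log2\beta.
\]
We fix $C=2C_1$ in the definition of $B(n)$. Then $\beta\leq B(n)$ implies that the right-hand side is at most $n$, so there are enough indices.

For $i\geq3$, we put
\[
Y_i=r(X^{-u_i}/L)^{1/\alpha_0},\qquad T_i=\{\theta\in\mathbb{R}\colon c^i\leq\exp(\alpha_0\theta)\leq2c^i\}.
\]
Since $\alpha_0\geq\beta\geq1$, we have $Y_i\geq r^{1-u_i}/L$. Thus $S_i=o(Y_i)$ in every group. We may therefore let $q_i$ run over $S_i$ integers for which the numbers $\log(q_i/Y_i)$ lie in $T_i$ and have mutual distances $\gg1/S_i$.

If $c$ is small and $r$ is large, then every resulting $(r,q)$ is $K$-spaced. Indeed, the conditions on $q_1$ and $q_2$ follow from the choice of $\tau_2$, and $q_i=o(r)$ for $i\geq3$. For $i,j\geq3$, we have $q_i/q_j\to\infty$ if $u_i<u_j$, and $(q_i/q_j)^{\alpha_0}\geq1/(2c)$ if $u_i=u_j$ and $i<j$.

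\subsection*{The random function}
For $z\in[-2,2]$, we write
\[
F(z)=\kappa^{-1}L\bigl(E(\alpha_0+z/L;q/r)-1\bigr)=F_0(z)+\sum_{i=3}^nF_i(z),
\]
where $F_i(z)=\kappa^{-1}a_iL(q_i/r)^{\alpha_0+z/L}$ for $i\geq3$. By the choice of $q_1$, $q_2$ and $\kappa$, we have $F_0(0)=O(c)+o(1)$, $F_0'=1+o(1)$, and $F_0^{(k)}=o(1)$ for $2\leq k\leq D$. For $i\geq3$, we have $1\leq q_i\leq r$, and hence
\[
|F_i(z)|\asymp c^iX^{-u_i},\qquad\|F_i\|\ll c^iX^{-u_i}.
\]
Here the implicit constants do not depend on $c$. We fix $c$ so small that, for large $r$,
\[
\|F_0-\id\|+\sum_{i\geq3}\|F_i\|\leq1/4.
\]
Replacing $q_i$ by $\tilde q_i$ multiplies $F_i(z)$ by $(\tilde q_i/q_i)^{\alpha_0+z/L}$. Therefore the values of $F_i$ form a $(u_i,S_i)$-family, for a suitable constant $\Lambda$.

\begin{lemma}\label{Lemma-initial}
Fix one index $i_0$ in Group~3, and fix $q_1$ and all the variables of Group~3 other than $q_{i_0}$. Then $G=F-F_{i_0}$ satisfies the conclusion of Lemma~\ref{Lemma-iteration}.
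\end{lemma}

\begin{proof}
Let $f$ be obtained from $G$ by removing the terms of Group~2. It depends only on the variables of Group~1. By \eqref{Equation-n1}, these have $X^{V_*-o(1)}$ equally likely values. Thus it suffices to show that they are determined by the vector in the definition of $H_0(\eta,v_*)$.

Suppose that two different choices $q$ and $\tilde q$ give the same vector. Let $f$ and $\tilde f$ be the corresponding functions, and let $\phi$ and $\tilde\phi$ be their zeros. Then $|\phi-\tilde\phi|\leq X^{-v_*}$. For $k\geq1$, the number $f^{(k)}(\phi)$ is a fixed polynomial in $1/\psi'(0),\psi''(0),\ldots,\psi^{(k)}(0)$. Together with $f(\phi)=\tilde f(\tilde\phi)=0$, this implies that
\begin{equation}\label{Inequality-jets}
(f-\tilde f)^{(k)}(\phi)\ll X^{-(v_*-k\eta)}\qquad(0\leq k<d_*).
\end{equation}
Let $\ell h$ be the least depth at which $q$ and $\tilde q$ differ. Let $\mathcal{I}$ be the set of the $d=d_*-\lfloor\ell/b\rfloor$ indices of Group~1 with this depth. For $k<d$, we have $v_*-k\eta\geq(\lfloor\ell/b\rfloor+1)\eta\geq(\ell+1)h$. The deeper terms contribute $O(X^{-(\ell+1)h})$ to \eqref{Inequality-jets}, and so
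\begin{equation}\label{Inequality-level}
\sum_{i\in\mathcal{I}}(F_i-\tilde F_i)^{(k)}(\phi)\ll X^{-(\ell+1)h}\qquad(0\leq k<d).
\end{equation}

Let $Y$ be the common value of $Y_i$ for $i\in\mathcal{I}$. We put $\alpha=\alpha_0+\phi/L$, $\lambda=L^{-1}\log(Y/r)=O(1)$, $\theta_i=\log(q_i/Y)$ and $\tilde\theta_i=\log(\tilde q_i/Y)$. Then
\[
F_i^{(k)}(\phi)=\kappa^{-1}L(Y/r)^\alpha\cdot a_i\exp(\alpha\theta_i)(\lambda+\theta_i/L)^k,\qquad L(Y/r)^\alpha\asymp X^{-\ell h}.
\]
Every polynomial $W(\theta)$ of degree less than $d$ with bounded coefficients is a linear combination of $(\lambda+\theta/L)^k$ $(0\leq k<d)$ with coefficients $O(L^d)$. Hence \eqref{Inequality-level} gives
\begin{equation}\label{Inequality-Chebyshev}
\sum_{i\in\mathcal{I}}a_i\int_{\tilde\theta_i}^{\theta_i}\exp(\alpha\theta)\bigl(\alpha W(\theta)+W'(\theta)\bigr)\,d\theta\ll L^dX^{-h}.
\end{equation}
The $d$ intervals $T_i$ $(i\in\mathcal{I})$ are separated by gaps of length $\gg1$. By placing simple zeros at the midpoints of some of these gaps, we find a polynomial $\Pi$ of degree less than $d$ with bounded coefficients such that $|\Pi|\gg1$ and $a_i(\theta_i-\tilde\theta_i)\Pi\geq0$ on each $T_i$. We take $W=\sum_{k\geq0}(-1)^k\alpha^{-k-1}\Pi^{(k)}$, so that $\alpha W+W'=\Pi$. Then \eqref{Inequality-Chebyshev} yields
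\[
\sum_{i\in\mathcal{I}}|\theta_i-\tilde\theta_i|\ll L^dX^{-h}.
\]
However, one of the terms is $\gg1/S_i\geq L^DX^{-h}$. Since $d<D$, this is a contradiction for large $r$.
\end{proof}

\section{Distribution of the Zeros}\label{Section-Distribution}
Fix a smooth probability density $\Phi$ supported in $[-1,1]$, and put $\Phi_\delta(z)=\delta^{-1}\Phi(z/\delta)$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the $L^1$ and $L^2$ norms.

\begin{lemma}\label{Lemma-Fourier}
Let $g\colon\mathbb{R}^2\to[0,1]$ be measurable and vanish outside $[0,1]\times[-3,3]$. Let $\xi_1,\ldots,\xi_S\in[-\Lambda,\Lambda]$ be $1/(\Lambda S)$-separated. Let $\mu_\nu$ be the image of the measure $g(x,\sigma)\,dx\,d\sigma$ under $(x,\sigma)\mapsto x+\xi_\nu\sigma$. Then for all $0<\delta,\delta'\leq S^{-2}$, we have
\[
\frac1S\sum_{\nu=1}^S\|\mu_\nu*(\Phi_\delta-\Phi_{\delta'})\|_1\ll_\Lambda S^{-1/2}.
\]
\end{lemma}

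\begin{proof}
The functions on the left are supported in a bounded interval. By the Cauchy--Schwarz inequality and Plancherel's theorem, it suffices to show that
\[
\int_{\mathbb{R}}\sum_{\nu=1}^S|\hat g(\theta,\theta\xi_\nu)|^2\,|\hat\Phi(\delta\theta)-\hat\Phi(\delta'\theta)|^2\,d\theta\ll1.
\]
If $|\theta|\leq S$, then $\hat\Phi(\delta\theta)-\hat\Phi(\delta'\theta)\ll1/S$, so this range contributes $O(1)$. If $|\theta|>S$, then the points $\theta\xi_\nu$ are $1/\Lambda$-separated. Sobolev's inequality on disjoint intervals around them gives
\[
\sum_\nu|\hat g(\theta,\theta\xi_\nu)|^2\ll\int_{\mathbb{R}}\bigl(|\hat g(\theta,\omega)|^2+|\partial_\omega\hat g(\theta,\omega)|^2\bigr)\,d\omega.
\]
The integral of the right-hand side over $\theta$ is $\ll\|g\|_2^2+\|\sigma g\|_2^2\ll1$.
\end{proof}

\begin{lemma}\label{Lemma-measure}
Let $\mathcal{N}$ be the set of points within distance $X^{-1-2\eta}$ of some value of $\phi(F)$. Then $\mathcal{L}(\mathcal{N})\gg1$ for all large $r$.
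\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of $\phi(F)$. For $0\leq j\leq J'$, we put $\delta_j=X^{-(1+2\eta)(1+\eta)^{-j}}$. Let $1\leq j\leq J'$ and $\Psi=\Phi_{\delta_{j-1}}-\Phi_{\delta_j}$. We first show that
\begin{equation}\label{Inequality-scale}
\|\mu*\Psi\|_1\leq64\beta M^{-4}+o(1).
\end{equation}
Let $i_0$ be the index of Group~3 with depth $u=(1+\eta)^{-j}$. Put $\rho=X^{-u}$ and $S=\lfloor r^{\eta/8}\rfloor$. Since $1/(8\beta)\leq u<1$, we have
\begin{equation}\label{Inequality-deltas}
\delta_j/\rho=X^{-2\eta u}\leq S^{-2},\qquad\delta_{j-1}/\rho=X^{-(3\eta+2\eta^2)u}\geq X^{-7\eta/2},\qquad\delta_{j-1}\geq X^{-1-2\eta}.
\end{equation}
By the triangle inequality, it suffices to prove \eqref{Inequality-scale} after conditioning on $q_1$ and on the variables of Group~3 other than $q_{i_0}$. Let $G=F-F_{i_0}$. By Taylor's theorem,
\[
\phi(F)=\phi(G)+F_{i_0}(\phi(G))\,\sigma(G)+O(\rho^2).
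\]

Consider the grid of rectangles with sides $X^{-1-4\eta}$ and $X^{-4\eta}$. Let $(\tilde\phi,\tilde\sigma)$ be uniformly distributed in the rectangle which contains $(\phi(G),\sigma(G))$, independently of $F_{i_0}$. Let $\tilde\mu$ be the distribution of
\[
\tilde\phi+F_{i_0}(\rho\lfloor\tilde\phi/\rho\rfloor)\,\tilde\sigma.
\]
This random variable differs from $\phi(F)$ by $O(\rho^2+X^{-1-4\eta}+\rho X^{-4\eta})$, which is $o(\delta_{j-1})$ by \eqref{Inequality-deltas}. Since $\|\Psi'\|_1\ll1/\delta_{j-1}$, we obtain $\|(\mu-\tilde\mu)*\Psi\|_1=o(1)$.

The density $g$ of $(\tilde\phi,\tilde\sigma)$ is supported in $[-1,1]\times[-3,3]$. Lemma~\ref{Lemma-initial} says that
\[
\int g\log g\leq M^{-5}\log X.
\]
Let $A=r^{\eta/32}$. Since $g\log g\geq-1$, it follows that
\[
\int_{g>A}g\leq\frac{M^{-5}\log X+12}{\log A}=32\beta M^{-4}+o(1).
\]
As $\|\Psi\|_1\leq2$, the region $g>A$ contributes at most $64\beta M^{-4}+o(1)$ to $\|\tilde\mu*\Psi\|_1$.

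We cut the remaining region into $O(1/\rho)$ strips $k\rho\leq\tilde\phi<(k+1)\rho$. On one strip, we substitute $\tilde\phi=\rho(k+x)$. Our random variable becomes $\rho(k+x+\xi\tilde\sigma)$, where $\xi=F_{i_0}(k\rho)/\rho$ is uniformly distributed on $S$ points of $[-\Lambda,\Lambda]$ which are $1/(\Lambda S)$-separated. The density in the variables $(x,\tilde\sigma)$ is at most $\rho A$. By Lemma~\ref{Lemma-Fourier} and \eqref{Inequality-deltas}, the strip contributes $O(\rho AS^{-1/2})$. All the strips together contribute $O(r^{-\eta/32})$. This proves \eqref{Inequality-scale}.

We now sum \eqref{Inequality-scale} over $j$. Since $\beta\leq M^{3/2}$, $J'=O(M\log M)$ with an absolute constant, and $M_0$ is large, we have
\[
\|\mu*\Phi_{\delta_0}-\mu*\Phi_{\delta_{J'}}\|_1\leq1/2
\]
for large $r$. The probability density $\mu*\Phi_{\delta_0}$ is supported in $\mathcal{N}$. Therefore
\begin{equation}\label{Inequality-half}
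\int_{\mathcal{N}}\mu*\Phi_{\delta_{J'}}\geq1/2.
\end{equation}
Finally, fix all the variables other than $q_1$. Different values of $q_1$ give functions $F$ which differ by $\gg L/r$ at every point, so their zeros are $\gg L/r$ apart. There are $\asymp r/L$ values of $q_1$, and $\delta_{J'}\geq r^{-1/2}$. Hence every interval of length $2\delta_{J'}$ has $\mu$-measure $O(\delta_{J'})$, and so $\mu*\Phi_{\delta_{J'}}\ll1$. The lemma follows from \eqref{Inequality-half}.
\end{proof}

\section{Proof of Theorem~\ref{Theorem-gen3}}
Let $c_0=1/M_0$. Since $M\leq2M_0\beta$, we have $X^{-1-2\eta}\leq r^{-\beta-c_0}$. We put
\[
\mathcal{W}_r=\{\alpha\in I\colon\dist(\alpha,\mathcal{R}(r))\leq r^{-\beta-c_0}\}.
\]
Suppose that $I_0=[\alpha_0-1/L,\alpha_0+1/L]\subseteq I$. In the above construction, every value of $\alpha_0+\phi(F)/L$ belongs to $\mathcal{R}(r)$, and $\mathcal{N}\subseteq[-1,1]$. Hence Lemma~\ref{Lemma-measure} gives
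\[
\mathcal{L}(\mathcal{W}_r\cap I_0)\geq c_1\mathcal{L}(I_0)
\]
for all $r\geq r_0$, where $c_1>0$ and $r_0$ do not depend on $\alpha_0$.

Let $I'\subseteq I$ be any interval of positive length. For large $r$, at least half of $I'$ is covered by non-overlapping intervals $I_0\subseteq I'$ of this form. Thus $\mathcal{L}(\mathcal{W}_r\cap I')\geq c_1\mathcal{L}(I')/2$. It follows that $\mathcal{W}=\bigcap_{k\geq1}\bigcup_{r\geq k}\mathcal{W}_r$ satisfies $\mathcal{L}(\mathcal{W}\cap I')\geq c_1\mathcal{L}(I')/2$ for every $I'$. By the Lebesgue density theorem, $\mathcal{L}(I\setminus\mathcal{W})=0$. This is Theorem~\ref{Theorem-gen3}.

\section{Proofs of Theorems~\ref{Theorem-gen1} and \ref{Theorem-gen2}}\label{Section-Final}
Suppose that $a_1,\ldots,a_n$ are rational. To handle the integer parts, we multiply an approximate solution by a suitable integer, as Matsusaka and Saito \cite{MatsusakaSaito} did for three variables.

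\begin{lemma}\label{Lemma-floor}
There exists $K\geq2+2/a_1$, depending only on $a_1,\ldots,a_n$, with the following property. Let $I\subset[1,\infty)$ be a compact interval, let $\alpha\in I\setminus\mathbb{Z}$, and let $\epsilon>0$. If $\dist(\alpha,\mathcal{R}_{I,K}(r))\leq r^{-\alpha-\epsilon}$ for infinitely many $r$, then $\alpha\in\mathcal{B}$.
\end{lemma}

\begin{proof}
Let $g\in\mathbb{N}$ be a common denominator of the $a_i$. Since $a_1>0$, there is $\delta>0$ such that the open set
\[
\Omega=\{\xi\in(0,1/g)^n\colon\delta<g(a_1\xi_1+\cdots+a_n\xi_n)<1-\delta\}
\]
is non-empty. By the Weierstrass approximation theorem, there is a real trigonometric polynomial $T$ on $\mathbb{R}^n/\mathbb{Z}^n$ which has positive mean and is negative outside $\Omega+\mathbb{Z}^n$. Let its frequencies $(k_1,\ldots,k_n)$ satisfy $|k_i|\leq k_0$, and put $K=2k_0+2+2/a_1$.

The derivative of $E(\,\cdot\,;q/r)$ is bounded on $I$, uniformly for $K$-spaced $(r,q)$. Hence there are $K$-spaced tuples with arbitrarily large $r$ such that
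\begin{equation}\label{Inequality-approx}
r^\alpha-a_1q_1^\alpha-\cdots-a_nq_n^\alpha\ll r^{-\epsilon}.
\end{equation}
Let $N=r^{\epsilon/(2\alpha)}$. For a non-zero frequency of $T$, put $\theta=g^{-1}\sum_ik_iq_i^\alpha$. Since $(r,q)$ is $K$-spaced and $k_0/(K-1)\leq1/2$, we have $1/(2g)\leq|\theta|\ll r^\alpha$. Therefore there is an integer $j\geq2$, bounded independently of $r$, such that $\lambda=|\theta|N^{\alpha-j}$ lies in $[N^{-3/2},N^{-1/2}]$. As $\alpha\notin\mathbb{Z}$, the $j$-th derivative of $\theta x^\alpha$ has absolute value $\asymp\lambda$ on $[N,2N]$. Van der Corput's estimate \cite[Theorem~5.13]{Titchmarsh} gives
\[
\sum_{N<m\leq2N}e(\theta m^\alpha)\ll N\lambda^{1/(2^j-2)}+N^{1-2^{2-j}}\lambda^{-1/(2^j-2)}=o(N).
\]
Thus the sum of $T((mq_1)^\alpha/g,\ldots,(mq_n)^\alpha/g)$ over $N<m\leq2N$ is positive for large $r$. Consequently, there are $m\in(N,2N]$ and $\xi\in\Omega$ such that $(mq_i)^\alpha/g-\xi_i\in\mathbb{Z}$ for all $i$.

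Then $x_i=\lfloor(mq_i)^\alpha\rfloor=(mq_i)^\alpha-g\xi_i$ is a multiple of $g$, so $\sum_ia_ix_i$ is an integer. By multiplying \eqref{Inequality-approx} by $m^\alpha$, we get
\[
(mr)^\alpha=\sum_{i=1}^na_ix_i+g\sum_{i=1}^na_i\xi_i+O(r^{-\epsilon/2}).
\]
For large $r$, the definition of $\Omega$ shows that $y=\lfloor(mr)^\alpha\rfloor$ equals $\sum_ia_ix_i$. The numbers $y,x_1,\ldots,x_n$ are pairwise distinct because $r,q_1,\ldots,q_n$ are, and $y\to\infty$ as $r\to\infty$.
\end{proof}

From now on, let $K$ be as in Lemma~\ref{Lemma-floor}.

\begin{proof}[Proof of Theorem~\ref{Theorem-gen1}]
Let $1\leq\beta\leq B(n)$ and $I=[\beta,\beta+c_0/2]$. By Theorem~\ref{Theorem-gen3}, almost every $\alpha\in I$ satisfies the hypothesis of Lemma~\ref{Lemma-floor} with $\epsilon=c_0/2$, and hence belongs to $\mathcal{B}$. Finitely many such intervals cover $(1,B(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-gen2}]
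We use the mass transference principle of Beresnevich and Velani \cite[Theorem~3]{BV} in the following form. Let $I$ be a compact interval of positive length, let $\alpha_j\in I$, let $\rho_j>0$ tend to $0$, and let $0<\sigma<1$. If almost every $\alpha\in I$ satisfies $|\alpha-\alpha_j|\leq\rho_j^\sigma$ for infinitely many $j$, then the set of $\alpha\in I$ which satisfy $|\alpha-\alpha_j|\leq\rho_j$ for infinitely many $j$ has Hausdorff dimension at least $\sigma$.

If $s<B(n)$, then the theorem follows from Theorem~\ref{Theorem-gen1}. Otherwise, let $\beta=B(n)$, $0<\epsilon<t-s$ and $I=[s,s+\epsilon]$. We list the points of the finite sets $\mathcal{R}(r)$ $(r=1,2,\ldots)$, and attach the radius $r^{-s-2\epsilon}$ to each point of $\mathcal{R}(r)$. By Theorem~\ref{Theorem-gen3}, the principle applies with $\sigma=\beta/(s+2\epsilon)$. By Lemma~\ref{Lemma-floor}, every non-integral point of the resulting set belongs to $\mathcal{B}$. Therefore
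\[
\Haus(\mathcal{B}\cap[s,t])\geq\frac{B(n)}{s+2\epsilon}.
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
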